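\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degree bounds for $D_{2p}$ in characteristic two]
{Short proofs of degree bounds for the dihedral group $D_{2p}$ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the invariants of the dihedral group $D_{2p}$, with $p$ odd, over an
algebraically closed field of characteristic two. A theorem of Kohls and Sezer
states that $p+1$ is the least degree that suffices to separate the orbits in
every representation. We derive it directly from the pigeonhole principle and
three polynomial identities. For prime $p$ we also give short proofs of their
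degree bound for generators and of their description of a separating set. For
composite $p$ we show that the bound for generators stated in their preprint
fails, and we correct it.
\end{abstract}

\maketitle

\section{Introduction}
Let a finite group $G$ act linearly on a finite dimensional vector space $V$
over an algebraically closed field $F$, and write $F[V]^G$ for the ring of
polynomial functions that are constant on the orbits. Any two orbits are
distinguished by some element of this ring, and a subset of $F[V]^G$ that
already distinguishes them is called separating. We write $\beta_{\sep}(G)$ for
the least $d$ such that the invariants of degree at most $d$ are separating for
every $V$. One always has $\beta_{\sep}(G)\le |G|$. In contrast, if the
characteristic of $F$ divides $|G|$, then the degrees of generators admit no
bound that is independent of $V$ \cite{Richman}. Background on these notions can
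be found in \cite{DK} and \cite{KK}.

This paper is about the dihedral group $D_{2p}$ of order $2p$, where $p\ge 3$ is
odd. If $2p$ is invertible in $F$, its invariants are generated in degree at
most $p+1$ by work of Schmid \cite{Schmid} and Sezer \cite{Sezer}, see also
\cite{CD}, and degree $p+1$ is needed even for separation \cite{DS}. The main
result of Kohls and Sezer \cite[Theorem 6]{KS} is that
$\beta_{\sep}(D_{2p})=p+1$ in characteristic two, which settles a conjecture
from \cite{KK}. Their argument, the only one we know of, passes through
generators. It bounds the degrees of generators by means of a zero-sum result of
Schmid, decomposes the regular representation, and carries the resulting bound
over to all representations with a polarization theorem of Draisma, Kemper and
Wehlau \cite{DKW}.

Our proof needs none of these steps. We show that an orbit sum of degree at
least $p+2$ has its \emph{square} in the algebra generated by the invariants of
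smaller degree. Squaring is injective in characteristic two, so such an orbit
sum is never needed for separation. The whole argument consists of Lemma
\ref{flip} and the proof of Theorem \ref{main}, and it covers every odd $p$.

Section 2 contains the notation and Lemma \ref{flip}. In Section 3 we give a
short self-contained proof of the bound for generators \cite[Theorem 4]{KS} when
$p$ is prime. The preprint \cite{KS} states this bound for all odd $p$. We show
that it is false for every composite $p$, and we prove a corrected bound.
Section 4, which is independent of Section 3, contains the main theorem and a
short verification of the separating set of \cite[Theorem 7]{KS}. All our
references to \cite{KS} are to the preprint of October 2010. As we recall it,
the journal version assumes that $p$ is prime, but we have not compared the two.

\section{Notation and Conventions}
Throughout, $p\ge 3$ is odd, $F$ is algebraically closed of characteristic two,
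$\lambda\in F$ has multiplicative order $p$, and
$G=D_{2p}=\langle \rho,\sigma\mid \rho^p=\sigma^2=(\sigma\rho)^2=1\rangle$.
Let $W_k$ be the two dimensional module with coordinates $x,y$ that are
interchanged by $\sigma$ and satisfy $\rho(x)=\lambda^kx$ and
$\rho(y)=\lambda^{-k}y$.

Every module $V$ is a direct sum of trivial modules and modules $W_k$. Indeed,
$\rho$ is diagonalizable on $V^*$, and $\sigma$ interchanges its eigenspaces for
$\lambda^k$ and $\lambda^{-k}$, which are different unless $\lambda^k=1$. On the
fixed space of $\rho$ the Jordan blocks of $\sigma$ have size at most two, and a
block of size two has a basis $x,\sigma(x)$. Trivial summands only adjoin
invariant variables to $F[V]^G$, so we omit them and write
\[
V=\bigoplus_{i=1}^{r+s}W_{m_i},\qquad F[V]=F[x_1,y_1,\dots,x_{r+s},y_{r+s}],
\]
where $0<m_i<p$ for $i\le r$ and $m_i=0$ for $i>r$.

We give $x_i$ and $y_i$ the \emph{weights} $m_i$ and $-m_i$ in $\Z/p\Z$. The
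weight of a monomial is the sum of the weights of its variables, which are
always counted with multiplicity. Let $M$ be the set of monomials of weight
zero, and put
\[
\bar f=\sigma(f),\qquad T(f)=f+\bar f,\qquad N(f)=f\bar f.
\]
The set $M$ is a basis of $F[V]^{\rho}$ and is permuted by $\sigma$. Hence
$F[V]^G$ has a basis consisting of the products of the quadratic invariants
$x_iy_i$ and the distinct non-zero sums $T(m)$ with $m\in M$. We write $A_d$ for
the algebra generated by the invariants of degree less than $d$.

\begin{lemma}\label{flip}
Let $f,g\in M$ be non-constant with $d=\deg(fg)\ge 3$. Then both the sum and the
product of $T(fg)$ and $T(\bar fg)$ lie in $A_d$.
\end{lemma}

\begin{proof}
Multiplying out gives
\begin{align*}
T(fg)+T(\bar fg)&=T(f)T(g),\\
T(fg)\,T(\bar fg)&=N(f)T(g)^2+N(g)T(f)^2.
\end{align*}
The invariants $T(f)$ and $T(g)$ have degree less than $d$, while $N(f)$ and
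$N(g)$ are products of the $x_iy_i$.
\end{proof}

The first identity is also used in \cite{KS}. The second is an algebraic form of
the rule $2\cos(\phi+\psi)\cos(\phi-\psi)=\cos 2\phi+\cos 2\psi$.

\section{Generating invariants}
In this section we bound the degrees $d$ of the monomials $m\in M$ with
$T(m)\notin A_d$. The \emph{multidegree} of a monomial is
$(\alpha_1,\dots,\alpha_{r+s})$, where $\alpha_i$ is its degree in $x_i,y_i$. A
\emph{signed sum} of a sequence $w_1,\dots,w_n$ in a cyclic group is an element
$\pm w_1\pm\dots\pm w_n$, and a \emph{period} of a subset $\Sigma$ is an element
$w$ with $\Sigma+w=\Sigma$. Appending a term $w$ to the sequence changes its set
$\Sigma$ of signed sums by the rule
\begin{equation}\label{step}
\Sigma\longmapsto(\Sigma+w)\cup(\Sigma-w).
\end{equation}
This step never decreases the size of the set, and it increases the size unless
$2w$ is a period of $\Sigma$. This is the familiar two-element case of the
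Cauchy--Davenport argument.

\begin{lemma}\label{delete}
Let $m\in M$ have degree $d\ge 3$. Delete from $m$ two variables with the same
index $i$, and assume that zero is a signed sum of the weights of the remaining
variables. Then $T(m)\in A_d$.
\end{lemma}

\begin{proof}
By assumption, applying $\sigma$ to some of the $d$ variables of $m$ turns it
into $x_iy_ih$ with $h\in M$. Thus $m=fg$ and $x_iy_ih=\bar fg$ for some
monomials $f,g$. Both products have weight zero and $p$ is odd, so $f,g\in M$.
Now $T(\bar fg)=x_iy_iT(h)\in A_d$. If $f=1$ or $g=1$, this invariant equals
$T(m)$. Otherwise Lemma \ref{flip} applies.
\end{proof}

\begin{theorem}\label{gen}
Assume that $m_1,\dots,m_r$ are coprime to $p$, as is the case when $p$ is
prime. Then the invariants of degree at most $s+\max\{r,p\}$ generate $F[V]^G$.
\end{theorem}

\begin{proof}
Let $m\in M$ have multidegree $\alpha$ and degree $d>s+\max\{r,p\}$. We show
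that Lemma \ref{delete} applies. This is clear if $\alpha_i\ge 2$ for some
$i>r$, since the deleted variables then have weight zero. Otherwise
$\alpha_1+\dots+\alpha_r>\max\{r,p\}$. So we can delete two variables with the
same index $i\le r$, and at least $p-1$ of the remaining weights are generators
of $\Z/p\Z$. For a generator $w$, the step \eqref{step} increases the size of
$\Sigma$ unless $\Sigma=\Z/p\Z$. Starting from $\{0\}$, we therefore obtain
every element of $\Z/p\Z$, and in particular zero, as a signed sum of the
remaining weights.
\end{proof}

\begin{remark}\label{counter}
In \cite[Theorem 4]{KS} this bound is stated without the coprimality assumption.
The proof applies Schmid's result in a form that requires $p$ to be prime, a
restriction on that result which Kohls and Sezer themselves point out in
\cite{KS2}. In fact the bound fails for every composite $p$. Let $q$ be a
divisor of $p$ with $1<q<p$, let $r\ge2$ be even, and take $m_1=1$ and
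$m_2=\dots=m_r=q$. Then
\[
m=(x_1^qy_2)(x_3y_4)\cdots(x_{r-1}y_r)\,x_{r+1}\cdots x_{r+s}\in M
\]
has multidegree $\alpha=(q,1,\dots,1)$ and degree $d=s+r+q-1$. In any $m'\in M$
of multidegree $\alpha$, the exponents of $x_1$ and $y_1$ have sum $q$ and are
congruent modulo the odd number $q$, so one of them is zero. Hence no such $m'$
is divisible by any $x_iy_i$.

It follows that the distinct $T(m')$ form a basis of the invariants of
multidegree $\alpha$. The part of $A_d$ in this multidegree is spanned by
products of two non-constant basis elements of $F[V]^G$. Neither factor can be
divisible by an $x_iy_i$, so each product has the form
$T(f)T(g)=T(fg)+T(\bar fg)$. The linear form with value $1$ on every $T(m')$
vanishes on these products, and so $T(m)\notin A_d$. For $r\ge p-1$ we have
$d>s+\max\{r,p\}$. For instance, the invariants of $D_{18}$ on
$W_1\oplus W_3^{\oplus 7}$ need a generator of degree $10$. Related
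indecomposable invariants of orthogonal groups appear in \cite{DF}.
\end{remark}

The next theorem holds for every odd $p$, and the examples above with
$r\ge p-1$ attain its bound. Its proof factors out the periods of a sumset, as
in Kneser's addition theorem, but does not use that theorem.

\begin{theorem}\label{gengeneral}
Let $q$ be the largest of the numbers $\gcd(m_i,p)$ with $i\le r$, and let $q=1$
if $r=0$. Then the invariants of degree at most $s+\max\{r+q-1,p\}$ generate
$F[V]^G$.
\end{theorem}

\begin{proof}
Let $m\in M$ have multidegree $\alpha$ and degree $d\ge 3$, with
$T(m)\notin A_d$. Lemma \ref{delete} gives $\alpha_i\le 1$ for $i>r$. So we may
assume that $t=\alpha_1+\dots+\alpha_r$ exceeds $p$, and we must show that
$t\le r+q-1$.

Call a positive divisor $k$ of $p$ \emph{admissible} if at most $k$ of the $d$
variables of $m$ have non-zero weight modulo $k$. Clearly $1$ is admissible. If
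$k$ and $l$ are admissible, then so is their least common multiple, because it
either equals one of them or is at least $k+l$. Hence some admissible $K$ is a
multiple of all admissible divisors.

We claim that $K\nmid m_i$ whenever $\alpha_i\ge 2$. Delete two variables of
index $i$, and let $\Sigma$ be the set of signed sums of the remaining weights.
Then $0\notin\Sigma$ by Lemma \ref{delete}, and since $m$ has weight zero this
forces $2m_i\in\Sigma$. The periods of $\Sigma$ are the multiples of some
divisor $k$ of $p$, and it follows that $k\nmid m_i$. The image of $\Sigma$ in
$\Z/k\Z$ has at most $k-1$ elements and no non-zero period. Build this image
from $\{0\}$ by the steps \eqref{step}. A period survives every step, so no
intermediate set has a non-zero period, and every weight that is non-zero modulo
$k$ increases the size. Thus at most $k-2$ of the remaining weights are non-zero
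modulo $k$. So $k$ is admissible and divides $K$, which proves the claim.

By the claim, the $\alpha_i$ with $\alpha_i\ge2$ add up to at most $K$, so
$t\le r+K-1$. Since $t>p\ge K$ and $K$ is admissible, $K$ divides $m_j$ for some
$j\le r$. Hence $K\le q$.
\end{proof}

\section{Separating invariants}
We now come to the main theorem.

\begin{theorem}[{\cite[Theorem 6]{KS}}]\label{main}
Let $F$ be algebraically closed of characteristic two. Then
$\beta_{\sep}(D_{2p})=p+1$ for every odd $p\ge 3$.
\end{theorem}

The three factorizations in the proof come from what Cziszter and Domokos call a
zero-corner \cite[Definition 5.1 and Proposition 5.3]{CD}. In the non-modular
case they are used through a relation of the form $2X=(X+Y)+(X+Z)-(Y+Z)$, which
says nothing about $X$ in characteristic two. What we add is that the pairwise
products of $X,Y,Z$ are available as well, and that they yield $X^2$. The
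example for the lower bound is the one in \cite{KS}.

\begin{proof}
Let $m=u_1\cdots u_d\in M$ be a product of $d\ge p+2$ variables. We claim that
$T(m)^2\in A_d$. The $d$ monomials $u_1\cdots u_i$ with $1\le i\le d$ have at
most $p$ different weights, so there are at least two pairs $i<j$ for which
$u_{i+1}\cdots u_j$ has weight zero. This gives two different non-empty sets
$I,J\subseteq\{2,\dots,d\}$ such that the product of the variables over each of
them has weight zero. Write $m=abce$, where $a,b,c,e$ are the products of the
variables over $I\cap J$, over $I\setminus J$, over $J\setminus I$ and over the
remaining positions. Their weights are $w,-w,-w,w$ for some $w$. So each of
\[
(ab,\;ce),\qquad (ac,\;be),\qquad (\bar bc,\;\bar ae)
\]
is a pair of monomials in $M$. All six are non-constant, because $I$ and $J$ are
non-empty and different and $u_1$ divides $e$. Put
\[
X=T(abce),\qquad Y=T(\bar a\bar bce),\qquad Z=T(\bar ab\bar ce).
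\]
Lemma \ref{flip}, applied to the three pairs, says that $A_d$ contains the sum
and the product of $X$ and $Y$, of $X$ and $Z$, and of $Y$ and $Z$. Therefore
\[
T(m)^2=X^2=(X+Y)(X+Z)+XY+XZ+YZ\in A_d,
\]
as claimed.

Now let $d\ge p+2$, and suppose that all invariants of degree less than $d$
agree at two points. For $m\in M$ of degree $d$, the claim shows that $T(m)^2$
agrees at these points, and hence so does $T(m)$. The products of the $x_iy_i$
agree as well, so all invariants of degree $d$ do. By induction on $d$ we get
$\beta_{\sep}(G)\le p+1$.

For the lower bound take $V=W_1\oplus W_0$, with coordinates
$(x_1,y_1,x_2,y_2)$. The invariant $T(x_1^px_2)$ separates $(1,0,1,0)$ from
$(1,0,0,1)$. If $f$ is an invariant of degree at most $p$, then its monomials
have weight zero, so
\[
f(x_1,0,x_2,y_2)=\gamma x_1^p+f(0,0,x_2,y_2)
\]
for some $\gamma\in F$. The last term is symmetric in $x_2$ and $y_2$. Hence $f$
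has the same value at both points.
\end{proof}

We finish with the recursive separating set of Kohls and Sezer. Assume that $p$
is prime and $r\ge 1$. For $i<r$ choose $0<n_i<p$ with
$n_im_i\equiv m_r \pmod p$, and let $V'=\bigoplus_{i\ne r}W_{m_i}$.

\begin{theorem}[{\cite[Theorem 7]{KS}}]\label{explicit}
Let $p$ be an odd prime. A separating set for $V'$ becomes a separating set for
$V$ after adding the invariants
\[
x_ry_r,\quad T(x_r^p),\quad T(x_r^px_j),\quad T(x_ry_i^{n_i}),\quad
T(x_rx_i^{p-n_i}),\quad T(x_ry_i^{n_i}x_j),
\]
where $1\le i<r<j\le r+s$.
\end{theorem}

The first reduction below is the same as in \cite{KS}. The rest is shortened by
using that the last three families are linear in $x_r$ and $y_r$.

\begin{proof}
Let $v\ne v'$ be points at which all these invariants agree. We show that they
lie in one orbit. After moving $v'$ within its orbit, we may assume that $v$ and
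$v'$ have the same coordinates $(a_i,b_i)$ for all $i\neq r$, and that they are
still different. Let $(a,b)$ and $(a',b')$ be their $r$-th coordinates. Then
$ab=a'b'$, and $\xi=a+a'$ and $\eta=b+b'$ are not both zero. For each $p$-th
root of unity $\zeta$, the group $G$ contains a rotation and a reflection that
act on every $W_{m_i}$ by
\[
(x,y)\mapsto(\zeta^{m_i}x,\zeta^{-m_i}y)\quad\text{and}\quad
(x,y)\mapsto(\zeta^{m_i}y,\zeta^{-m_i}x).
\]

Suppose first that $a_i=b_i=0$ for all $i<r$. The pairs $(a^p,b^p)$ and
$(a'^p,b'^p)$ have the same sum and the same product. If they differ, then
$a'^p=b^p\ne a^p=b'^p$, and $T(x_r^px_j)$ gives $a_j=b_j$ for all $j>r$. In that
case we replace $v$ by $\sigma v$, which has the same component in $V'$. So we
may assume that $a'^p=a^p$ and $b'^p=b^p$. Together with $ab=a'b'$, this gives
$(a',b')=(\omega a,\omega^{-1}b)$ with $\omega^p=1$. Hence a rotation takes $v$
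to $v'$.

Suppose now that $(a_i,b_i)\neq(0,0)$ for some $i<r$. For every such $i$ and
every $j>r$, the last three families give
\[
\xi b_i^{n_i}=\eta a_i^{n_i},\qquad
\xi a_i^{p-n_i}=\eta b_i^{p-n_i},\qquad
\xi b_i^{n_i}a_j=\eta a_i^{n_i}b_j.
\]
By the first two equations, $\xi,\eta,a_i,b_i$ are all non-zero and
$\xi/\eta=(a_i/b_i)^{n_i}=(a_i/b_i)^{n_i-p}$. So $a_i/b_i$ and $\xi/\eta$ are
$p$-th roots of unity. Write $\xi/\eta=\zeta^{m_r}$ with $\zeta^p=1$. Then
$(a_i/b_i)^{n_i}=(\zeta^{m_i})^{n_i}$, and hence $a_i=\zeta^{m_i}b_i$. The third
equation gives $a_j=b_j$. Thus the reflection belonging to $\zeta$ fixes the
component of $v$ in $V'$. Finally, $ab=a'b'$ gives $a'\eta=b\xi$ and
$b'\xi=a\eta$, that is, $(a',b')=(\zeta^{m_r}b,\zeta^{-m_r}a)$. So this
reflection takes $v$ to $v'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD}
K.~Cziszter and M.~Domokos.
The Noether number for the groups with a cyclic subgroup of index two.
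{\em J. Algebra}, 399:546--560, 2014. Numbering as in arXiv:1205.3011.

\bibitem{DK}
H.~Derksen and G.~Kemper.
{\em Computational invariant theory}.
Encyclopaedia of Mathematical Sciences 130. Springer-Verlag, Berlin, 2002.

\bibitem{DF}
M.~Domokos and P.~E. Frenkel.
On orthogonal invariants in characteristic 2.
{\em J. Algebra}, 274:662--688, 2004.

\bibitem{DS}
M.~Domokos and B.~Schefler.
Separating versus ordinary Noether numbers.
arXiv:2511.17719, 2025.

\bibitem{DKW}
J.~Draisma, G.~Kemper, and D.~Wehlau.
Polarization of separating invariants.
{\em Canad. J. Math.}, 60:556--571, 2008.

\bibitem{KK}
M.~Kohls and H.~Kraft.
Degree bounds for separating invariants.
{\em Math. Res. Lett.}, 17:1171--1182, 2010.

\bibitem{KS}
M.~Kohls and M.~Sezer.
Invariants of the dihedral group $D_{2p}$ in characteristic two.
arXiv:1010.2761, October 2010.
Journal version: {\em Math. Proc. Cambridge Philos. Soc.}, 152:1--7, 2012.

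\bibitem{KS2}
M.~Kohls and M.~Sezer.
Gr\"obner bases for the Hilbert ideal and coinvariants of the dihedral group
$D_{2p}$.
arXiv:1109.6180, 2011.

\bibitem{Richman}
D.~R. Richman.
Invariants of finite groups over fields of characteristic $p$.
{\em Adv. Math.}, 124:25--48, 1996.

\bibitem{Schmid}
B.~J. Schmid.
Finite groups and invariant theory.
In {\em Topics in invariant theory}, Lecture Notes in Math. 1478, pages 35--66.
Springer, Berlin, 1991.

\bibitem{Sezer}
M.~Sezer.
Sharpening the generalized Noether bound in the invariant theory of finite
groups.
{\em J. Algebra}, 254:252--263, 2002.

\end{thebibliography}

\end{document}
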